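\documentclass[12pt,draftcls,journal,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\mat}[1]{\mathbb{#1}}
\newcommand{\tr}[1]{\mathrm{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bX}{\mb{X}}
\newcommand{\bS}{\mb{S}}
\newcommand{\bv}{\mb{v}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\title{On the BICM Capacity of PSK and Other Constant-Energy Constellations at Low SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bit-interleaved coded modulation (BICM) capacity of constant-energy constellations with uniform inputs is studied at low signal-to-noise ratio. Agrell and Alvarado proved that such a constellation reaches the Shannon limit only if it is a hyperrectangle, which excludes $M$-ary phase shift keying (PSK) for $M>4$. They conjectured that the folded binary code (FBC) is the best labeling of PSK for every $M$. Here the exclusion is replaced by a sharp bound: for all $M>4$ and all labelings, the first-order coefficient of the BICM capacity is at most a fraction $(6+\sqrt2)/8$ of its ideal value. The conjecture is shown to be false for every $M\ge16$. An optimal labeling of 16-PSK is found, and for every $M\ge32$ the smallest possible loss is proved to lie between 0.336 and 0.379~dB. In $N$ dimensions, it is shown that a unit-energy alphabet that loses a fraction $\delta$ of the ideal coefficient is within mean squared distance $11\sqrt{N\delta}$ of a hyperrectangle, and that this order cannot be improved for any $N\ge2$. No proof relies on a computer search.
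\end{abstract}

\section{Introduction}

Bit-interleaved coded modulation (BICM) was proposed by Zehavi \cite{Zehavi92} and given its information-theoretic basis by Caire \emph{et al.} \cite{Caire98}. Its receiver treats the bits of a symbol separately. This makes the system simple, but it also makes the achievable rate depend on the binary labeling. At low signal-to-noise ratio (SNR), the dependence is captured by one number, the slope of the BICM capacity at the origin. Martinez \emph{et al.} \cite{Martinez08} computed this slope and found that Gray-labeled pulse amplitude modulation stays away from the Shannon limit (SL) of $-1.59$~dB. Stierstorfer and Fischer \cite{Stierstorfer09} showed that natural labeling removes the loss.

Agrell and Alvarado \cite{Agrell11} determined all first-order optimal (FOO) constellations with uniform inputs, that is, all those that reach the SL. They are the linear projections of a hypercube \cite[Th.~12]{Agrell11}. If all symbols have the same energy, the projection must be a hyperrectangle \cite[Th.~17]{Agrell11}, so $M$-ary phase shift keying (PSK) is not FOO for $M>4$. The characterization was extended to independent nonuniform bits in \cite{Agrell13}. These theorems do not say how close to the SL the other constellations can come. For 8-PSK, an enumeration in \cite[Sec.~V-C]{Agrell11} showed that the folded binary code (FBC) comes closest, and the same was conjectured there for all $M$. To our knowledge, the conjecture has remained open for every $M\ge16$, and no upper bound has been available that keeps PSK away from the SL uniformly in $M$.

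In this paper, we give a quantitative form of the hypercube theorem for constant-energy alphabets. In any dimension, we bound the distance to a hyperrectangle in terms of the loss, with the optimal order. For PSK, we prove that the smallest loss over all $M>4$ and all labelings is $10\log_{10}(8/(6+\sqrt2))\approx0.330$~dB. We decide the conjecture for every $M$: the FBC is optimal for $M=4$ and $M=8$, and for no larger $M$. We also find the exact optimum for 16-PSK. For $M\ge32$ we do not find the exact optimum, but we confine it to an interval shorter than 0.05~dB.

Several of the tools are borrowed. The normalized slope is essentially the linearity index of Knagenhjelm and Agrell \cite{Knagenhjelm96}. The stability theorem is a vector-valued relative of the theorem of Friedgut, Kalai, and Naor \cite{FKN02}, and its proof starts from their idea of squaring the linear part. Characteristic functions are used to control sums of random signs, as in Haagerup's work \cite{Haagerup81}; a comparison of this kind for scalar Boolean functions appears in \cite{Noise26}. The bound for PSK is a dual bound in the sense of optimal transport.

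\section{Preliminaries}

\subsection{Notation Convention}

Boldface letters are row vectors, and the coordinates of a planar vector $\mb{x}$ are $x_1$ and $x_2$. Matrices are set in blackboard bold. The Euclidean and Frobenius norms are both written $\|\cdot\|$, the expectation is $\E$, and $t_+\triangleq\max\{t,0\}$.

\subsection{Constellations and the First-Order Coefficient}

A constellation $\Omega$ consists of $M=2^m$ equally likely points in $\mathbb{R}^N$ with distinct $m$-bit labels. We represent the bits $0$ and $1$ by $+1$ and $-1$. The transmitted symbol $\bX$ is then a function of independent uniform signs $Q_0,\ldots,Q_{m-1}$. Throughout, $\|\bX\|=1$.

The symbol is sent over the Gaussian channel, or over one of the coherent fading channels of \cite[Sec.~II-D]{Agrell11}. The \emph{BICM capacity} is the sum of the mutual informations between the individual bits and the channel output. By \cite[Ths.~9 and 10]{Agrell11}, it equals $\alpha_\Omega^\tr{BI}\SNR+O(\SNR^2)$, where
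\begin{align}\label{lambda}
\alpha_\Omega^\tr{BI}=\lambda\log_2\tr{e},\qquad
\lambda\triangleq\sum_{k=0}^{m-1}\|\bv_k\|^2,\qquad
\bv_k\triangleq\E[Q_k\bX].
\end{align}
As the rate tends to zero, the required $E_\tr{b}/N_0$ exceeds the SL by $-10\log_{10}\lambda$~dB. We call this quantity the \emph{loss}.

The vector $\bS\triangleq\sum_kQ_k\bv_k$ is the orthogonal projection of $\bX$ onto the linear functions of the signs. Hence
\begin{align}\label{proj}
\E\|\bS\|^2=\lambda,\qquad \E\|\bX-\bS\|^2=1-\lambda .
\end{align}
The hypercube theorem is the statement that $\lambda=1$ if and only if $\bX=\bS$.

\subsection{PSK Input Alphabets}

The $M$-PSK alphabet consists of the unit vectors $\mb{x}_i$ at angles $(2i+1)\pi/M$, $i=0,\ldots,M-1$. For $M\ge4$, it has zero mean and variance $1/2$ in every direction. We write $\lambda_M^*$ for the maximum of $\lambda$ over its $M!$ labelings, and
\begin{align}\label{mu}
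\mu=\mu_M\triangleq\E|X_1|=\frac{2}{M\sin(\pi/M)}.
\end{align}
Since $\mu_{2M}=\mu_M\cos(\pi/2M)$, the sequence $\mu_M$ decreases to $2/\pi$. We will use the values $\mu_8\approx0.6532815$, $\mu_{16}\approx0.6407289$, and $\mu_{32}\approx0.6376436$.

The FBC labels the upper half of the circle in natural order and the lower half by its mirror image, with one bit telling the halves apart. By \cite[Th.~21]{Agrell11}, its coefficient is
\begin{align}\label{fbc}
\lambda_M^\tr{F}=\mu_M^2\Bigl[1+\sum_{k=2}^m\tan^2(\pi/2^k)\Bigr],
\end{align}
while the binary reflected Gray code (BRGC) gives $2\mu_M^2$.

\section{Nearly FOO Constellations}

Let $\Delta_\Omega$ be the minimum of $\E\|\bX-\sum_{k\in\mathcal{K}}Q_k\mb{u}_k\|^2$ over all sets $\mathcal{K}$ of at most $N$ bit positions and all mutually orthogonal vectors $\mb{u}_k$. This is the mean squared distance from $\Omega$ to the nearest hyperrectangle.

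\begin{theorem}[Distance to a hyperrectangle]\label{th.stab}
Every constellation with $\|\bX\|=1$ in $N$ dimensions satisfies, with $\delta\triangleq1-\lambda$,
\begin{align*}
\delta\le\Delta_\Omega\le11\sqrt{N\delta}.
\end{align*}
For every $N\ge2$, there are such constellations with arbitrarily small $\delta>0$ and $\Delta_\Omega>\sqrt{N\delta}/6$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app.stab}.
\end{IEEEproof}

The case $\delta=0$ recovers the hyperrectangle condition of \cite{Agrell11}. The bound does not depend on $M$, so adding points does not help unless they cluster around at most $2^N$ vertices. The square root is a feature of the vector case: for $N=1$, the distance is $O(\delta)$ by \cite{FKN02}.

\section{Optimal Labelings for PSK}

\subsection{The Best First-Order Coefficient}

For PSK, Theorem~\ref{th.stab} gives only a very small gap. The next theorem, which is our main result, gives the correct one.

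\begin{theorem}[Coefficient $\lambda_M^*$]\label{th.main}
For $M$-PSK with uniform inputs,
\begin{align}
\lambda_8^*&=\frac{6+\sqrt2}{8}=0.92677\ldots,\label{l8}\\
\lambda_{16}^*&=\frac{1}{32\sin^2(\pi/16)}+\frac12\sin^2\frac\pi8\Bigl(1+\sin\frac\pi8\Bigr)=0.92231\ldots,\label{l16}
\end{align}
and
\begin{align}\label{l32}
0.9165<\lambda_M^*<0.9254\qquad\text{for all }M\ge32.
\end{align}
\end{theorem}
\begin{IEEEproof}
The lower bounds are established in Sec.~\ref{sec.constr}. The upper bounds are derived in Appendix~\ref{app.main} from the lemmas in Sec.~\ref{sec.upper}.
\end{IEEEproof}

The value \eqref{l8} was found by enumeration in \cite{Agrell11}. Theorem~\ref{th.main} shows that no larger PSK alphabet reaches it.

\begin{corollary}[Sharp gap to the SL]
For every $M>4$ and every labeling of $M$-PSK, $\alpha_\Omega^\tr{BI}\le\frac{6+\sqrt2}{8}\log_2\tr{e}$. Equality is possible only for $M=8$, where the FBC attains it.
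\end{corollary}

\begin{corollary}[The FBC conjecture]\label{cor.fbc}
Let $M\ge4$. The FBC maximizes $\alpha_\Omega^\tr{BI}$ for $M$-PSK if and only if $M\in\{4,8\}$.
\end{corollary}
\begin{IEEEproof}
From \eqref{fbc}, $\lambda_4^\tr{F}=1$, $\lambda_8^\tr{F}=\lambda_8^*$, and $\lambda_{16}^\tr{F}<0.9078$. Moreover, $\lambda_{2M}^\tr{F}=\lambda_M^\tr{F}\cos^2(\pi/2M)+\mu_M^2\sin^2(\pi/2M)\le\lambda_M^\tr{F}$. Thus $\lambda_M^\tr{F}<0.9078<\lambda_M^*$ for all $M\ge16$.
\end{IEEEproof}

\subsection{Labelings That Outperform the FBC}\label{sec.constr}

The FBC attains \eqref{l8}. The following labeling attains \eqref{l16}.

\begin{example}[An optimal labeling of 16-PSK]\label{ex16}
Give $\mb{x}_0,\ldots,\mb{x}_{15}$ the labels
\begin{align*}
&0010,\ 0000,\ 0001,\ 0011,\quad 0100,\ 0101,\ 0111,\ 0110,\\
&1101,\ 1111,\ 1110,\ 1100,\quad 1011,\ 1010,\ 1000,\ 1001.
\end{align*}
The first two bits select the quadrant, so $\|\bv_0\|=\|\bv_1\|=\mu_{16}$. The third bit is zero for $i\in\{1,2,4,5,8,11,14,15\}$. This set is symmetric about the direction $\pi/4$, and
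\begin{align*}
\|\bv_2\|=\frac14\Bigl(\cos\frac{\pi}{16}+\cos\frac{5\pi}{16}+\cos\frac{7\pi}{16}-\cos\frac{3\pi}{16}\Bigr)
=\frac12\sin\frac\pi8\Bigl(\cos\frac\pi{16}+\sin\frac\pi{16}\Bigr).
\end{align*}
The fourth bit is the mirror image of the third in the first axis. Substitution in \eqref{lambda} gives \eqref{l16}.
\end{example}

The gain comes from the curvature of the circle. In two opposite quadrants, the third bit separates the points along the tangent. In the other two, it separates the two middle points from the two outer ones, which gives a radial contribution. All four contributions are parallel, and therefore they add.

\begin{lemma}[Doubling]\label{lem.double}
For $M\ge4$, $\lambda_{2M}^*\ge\lambda_M^*\cos^2(\pi/2M)+\mu_M^2\sin^2(\pi/2M)$.
\end{lemma}
\begin{IEEEproof}
Take an optimal labeling of $M$-PSK and a new sign $Q_m$, and rotate $\bX$ by the angle $Q_m\sgn(X_1)\pi/2M$. The result is a labeling of $2M$-PSK. The old vectors $\bv_k$ are multiplied by $\cos(\pi/2M)$, and the second coordinate of $\bv_m$ is $\E|X_1|\sin(\pi/2M)$.
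\end{IEEEproof}

Example~\ref{ex16} and Lemma~\ref{lem.double} give $\lambda_{32}^*>0.9173$. For $M=64$, it is better to add two bits at once.

\begin{example}[A labeling of 64-PSK]\label{ex64}
Rotate each point of Example~\ref{ex16} by $s\pi/32+s'\pi/64$, where $s,s'\in\{\pm1\}$, and let $\mb{t}$ be the counterclockwise unit tangent at the original point. Define
\begin{align*}
[Q_4,Q_5]\triangleq\begin{cases}[s\sgn t_1,\ s'\sgn t_2],&|t_1|>|t_2|,\\ [s'\sgn t_1,\ s\sgn t_2],&|t_1|<|t_2|.\end{cases}
\end{align*}
The old vectors are multiplied by $\cos(\pi/32)\cos(\pi/64)$. The first coordinate of $\bv_4$ and the second coordinate of $\bv_5$ both equal
\begin{align*}
\frac12\cos\frac\pi{16}\Bigl(\sin\frac\pi{32}\cos\frac\pi{64}\cos\frac\pi8+\cos\frac\pi{32}\sin\frac\pi{64}\sin\frac\pi8\Bigr)=0.053518\ldots
\end{align*}
Hence $\lambda_{64}^*>0.91697$.
\end{example}

We now iterate the bound of Lemma~\ref{lem.double}, starting from $0.91697$. Since $\mu_M^2>0.4$, the step from $M$ to $2M$ lowers the bound by less than $0.52(\pi/2M)^2$. The sum of these terms over $M=64,128,\ldots$ is less than $0.00042$, which proves the lower bound in \eqref{l32}.

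\subsection{Bounds for Arbitrary Labelings}\label{sec.upper}

The upper bounds are obtained in two steps. We first show that a good labeling has two bits with long, far from parallel vectors $\bv_k$. We then fix all other bits and bound the contribution of the four points that remain.

We call bit $k$ a \emph{semicircle bit} if the points with $Q_k=+1$ are consecutive on the circle.

\begin{lemma}[Lengths of the vectors]\label{lem.len}
For any labeling of $M$-PSK with $M\ge8$, a semicircle bit has $\|\bv_k\|=\mu$, and any other bit has $\|\bv_k\|\le\mu\cos(2\pi/M)$. Furthermore, $\|\bv_k+\bv_l\|^2\le2\mu^2$ for $k\ne l$.
\end{lemma}
\begin{IEEEproof}
Let $\theta=\pi/M$. In any direction, the $n$ points with the largest projections can be taken consecutive. A sum of $n$ distinct points therefore has norm at most $\sin n\theta/\sin\theta$, with equality for consecutive points. Now $\bv_k$ is $2/M$ times the sum of the points with $Q_k=+1$, and $\bv_k+\bv_l$ is $2/M$ times a difference of two sums of $M/4$ points. This gives the first and the last claims.

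For the second claim, rank the points by decreasing projection on $\bv_k\ne\mb{0}$. Their angles to $\bv_k$ are $\eta,2\theta-\eta,2\theta+\eta,4\theta-\eta,\ldots$ for some $0\le\eta\le\theta$. The first $M/2$ projections sum to $\cos(\theta-\eta)/\sin\theta$, and the four middle ones are $\pm\sin\eta$ and $\pm\sin(2\theta-\eta)$. The first $M/2$ points are consecutive, and they remain so if rank $M/2$ is replaced by rank $M/2+1$. Every other choice of $M/2$ points lowers the sum by at least $\sin\eta+\sin(2\theta-\eta)=2\sin\theta\cos(\theta-\eta)$. Hence $\|\bv_k\|\le(2/M)(1/\sin\theta-2\sin\theta)=\mu\cos2\theta$.
\end{IEEEproof}

\begin{lemma}[Two strong bits]\label{lem.two}
Let $M\ge8$, and suppose that a labeling of $M$-PSK satisfies
\begin{align}\label{thr}
\lambda\ge\mu^2-\mu+1.15247.
\end{align}
Then, after renumbering and inverting bits and choosing suitable orthonormal coordinates,
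\begin{align}\label{ABC}
\bv_0=[0,A],\qquad\bv_1=[B,C],\qquad B>\tfrac12,\qquad C\ge0,\qquad B^2+C^2\le A^2.
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app.two}.
\end{IEEEproof}

\begin{lemma}[Four-point bound]\label{lem.four}
For any labeling of $M$-PSK with $M\ge16$ and any orthonormal vectors $\mb{e}_1,\mb{e}_2$,
\begin{align*}
\lambda\le\|\bv_0\|^2+\|\bv_1\|^2-\ip{\bv_0}{\mb{e}_1}-\ip{\bv_1}{\mb{e}_2}+\varphi_0+\frac1{4M^2},
\end{align*}
where
\begin{align*}
\varphi_0\triangleq\frac4\pi+(2-\sqrt2)\Bigl(\frac12-\frac1\pi\Bigr)+\frac{\pi^3}{4096}<1.387242.
\end{align*}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app.four}.
\end{IEEEproof}

\section{Numerical Examples}

Table~\ref{tab} expresses the results as losses. The intervals combine the labelings of Sec.~\ref{sec.constr} with the bound \eqref{final} in Appendix~\ref{app.main}, and they are rounded outwards. The last row is meaningful because $\lambda_M^*$ converges: by Lemma~\ref{lem.double}, the bounded sequence $\lambda_M^*/\mu_M^2$ is increasing.

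For every $M\ge8$, the best labeling needs an $E_\tr{b}/N_0$ between $-1.27$ and $-1.21$~dB at vanishing rate. The new labelings gain about 0.07~dB over the FBC. For $M\ge32$, less than 0.04~dB remains to be gained by any other labeling.

\begin{table}[t]
\renewcommand{\arraystretch}{1.2}
\caption{Loss in dB relative to the SL for $M$-PSK with uniform inputs.}
\label{tab}
\centering
\begin{tabular}{cccc}
\hline
$M$ & BRGC & FBC & Best labeling\\
\hline
8 & 0.688 & 0.330 & 0.330\\
16 & 0.856 & 0.420 & 0.351\\
32 & 0.898 & 0.443 & $[0.336,\,0.375]$\\
64 & 0.909 & 0.449 & $[0.339,\,0.377]$\\
$\infty$ & 0.912 & 0.451 & $[0.340,\,0.379]$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

The hypercube condition for first-order optimality was made quantitative for constant-energy alphabets. In $N\ge2$ dimensions, the largest distance to a hyperrectangle that is compatible with a small relative loss $\delta$ is of order $\sqrt{N\delta}$. For PSK with more than four points, the sharp bound on the first-order coefficient is $\frac{6+\sqrt2}{8}\log_2\tr{e}$. The FBC was shown to be suboptimal for every $M\ge16$, and an optimal labeling was given for $M=16$.

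The exact value of $\lambda_M^*$ for $M\ge32$ remains open, as does its limit. Example~\ref{ex64} shows that repeated doubling of the optimal 16-point labeling is not the answer, since two applications of Lemma~\ref{lem.double} give only $0.9162$ at $M=64$.

\appendices

\section{Proof of Theorem~\ref{th.stab}}\label{app.stab}

We use two published inequalities. Bonami's inequality states that a polynomial $F$ of degree at most two in independent uniform signs satisfies $\E F^4\le81(\E F^2)^2$ \cite[Sec.~9.1]{ODonnell14}. The Powers--St{\o}rmer inequality states that, for positive semidefinite matrices, $\|\mat{A}^{1/2}-\mat{B}^{1/2}\|^2$ is at most the trace norm of $\mat{A}-\mat{B}$ \cite{Powers70}.

The bound $\delta\le\Delta_\Omega$ follows from \eqref{proj}. For the upper bound, let $\mat{G}$ be the Gram matrix of $\bv_0,\ldots,\bv_{m-1}$, let $\mat{D}$ be its diagonal part, and put $\gamma\triangleq\|\mat{G}-\mat{D}\|\le\trace\mat{G}\le1$. The polynomial
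\begin{align*}
F\triangleq\|\bS\|^2-\lambda=\sum_{k\ne l}\ip{\bv_k}{\bv_l}Q_kQ_l
\end{align*}
has $\E F=0$ and $\E F^2=2\gamma^2$. In particular, $\E\|\bS\|^4=\lambda^2+2\gamma^2\le3$. Since $\|\bS\|^2-1=\ip{\bS-\bX}{\bS+\bX}$, the inequalities of H\"older and Bonami give
\begin{align*}
\E F^2=\E\bigl[F\ip{\bS-\bX}{\bS+\bX}\bigr]\le3(\E F^2)^{1/2}\sqrt\delta\,(1+3^{1/4}).
\end{align*}
Hence $2\gamma^2\le49\delta$ and $\gamma\le5\sqrt\delta$.

Let $\mathcal{K}$ index the $\min\{N,m\}$ longest vectors, and let $\mat{P}$ be the orthogonal projection onto the range of $\mat{G}$. Its diagonal entries lie in $[0,1]$ and its rank is at most $N$. Therefore,
\begin{align*}
\lambda=\trace(\mat{P}\mat{D})+\trace(\mat{P}(\mat{G}-\mat{D}))\le\sum_{k\in\mathcal{K}}\|\bv_k\|^2+\sqrt N\gamma,
\end{align*}
which means that $\sum_{k\notin\mathcal{K}}\|\bv_k\|^2\le\sqrt N\gamma$.

Let $\mat{G}_\mathcal{K}$ and $\mat{D}_\mathcal{K}$ be the principal submatrices indexed by $\mathcal{K}$. By the polar decomposition, the matrix with rows $\bv_k$, $k\in\mathcal{K}$, equals $\mat{G}_\mathcal{K}^{1/2}\mat{O}$, where $\mat{O}$ has orthonormal rows. The rows $\mb{u}_k$ of $\mat{D}_\mathcal{K}^{1/2}\mat{O}$ are orthogonal, and the Powers--St{\o}rmer inequality gives
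\begin{align*}
\sum_{k\in\mathcal{K}}\|\bv_k-\mb{u}_k\|^2=\bigl\|\mat{G}_\mathcal{K}^{1/2}-\mat{D}_\mathcal{K}^{1/2}\bigr\|^2\le\sqrt N\gamma.
\end{align*}
By orthogonality, $\Delta_\Omega\le\delta+2\sqrt N\gamma\le11\sqrt{N\delta}$.

For the last claim, let $m=2N-1$, $0<\tau\le1/25$, and $c^2=\tau/(2N-2)$. Define
\begin{align*}
\mb{Y}\triangleq\bigl[\sqrt{1-\tau}\,Q_0,\ c(Q_1+Q_2),\ \ldots,\ c(Q_{2N-3}+Q_{2N-2})\bigr]
\end{align*}
and $\bX\triangleq\mb{Y}/\|\mb{Y}\|$. Then
\begin{align*}
\delta\le\E\|\bX-\mb{Y}\|^2\le\E(\|\mb{Y}\|^2-1)^2=\frac{\tau^2}{N-1}.
\end{align*}
A function of at most $N$ signs omits at least $N-1$ of the terms of $\mb{Y}$, each of energy at least $c^2$. Its mean squared distance to $\mb{Y}$ is thus at least $\tau/2$. The triangle inequality gives $\sqrt{\Delta_\Omega}\ge\sqrt{\tau/2}-\tau>\sqrt\tau/2$. Hence $\Delta_\Omega>\tau/4\ge\sqrt{N\delta}/6$, and $\delta>0$ by the upper bound already proved. Coinciding points can be separated by a small perturbation on the sphere, which preserves these strict inequalities.

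\section{Proof of Lemma~\ref{lem.two}}\label{app.two}

Let $\bv_0$ be a longest vector, and choose coordinates in which $\bv_0=[0,A]$ with $A\ge0$.

\subsection{The First Bit}

The Bessel function $J_0(z)$ is the average of $\cos(z\cos\theta)$ over $\theta$, so $|J_0''|\le1/2$. Its first minimum is at $j=3.8317\ldots$, where $J_0(j)=-0.4027\ldots$ \cite[Table~9.5]{Abramowitz64}. Taylor's theorem gives $J_0(z)\le J_0(j)+(z-j)^2/4$ for all $z$.

Suppose that $A\le0.4$, so that $jA<\pi/2$. For every unit vector $\mb{e}$,
\begin{align*}
\E\cos(j\ip{\bS}{\mb{e}})=\prod_k\cos(j\ip{\bv_k}{\mb{e}})\ge0.
\end{align*}
We average over $\mb{e}$ and use $|\|\bS\|-1|\le\|\bS-\bX\|$ together with \eqref{proj}. This yields
\begin{align*}
0\le\E J_0(j\|\bS\|)\le J_0(j)+\frac{j^2}4(1-\lambda),
\end{align*}
and hence $\lambda<0.9$. This contradicts \eqref{thr}, because $\mu^2-\mu\ge-1/4$. Therefore $1-\mu<0.4<A\le\mu$, which implies
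\begin{align}\label{Abound}
A^2-A\le\mu^2-\mu.
\end{align}

\subsection{Two Inequalities}

First, if $\mb{U}+\mb{D}$ and $\mb{U}-\mb{D}$ are planar unit vectors, then
\begin{align}\label{chord}
|D_2|+U_2^2\le\sqrt{1-U_1^2}.
\end{align}
If $U_1=0$, this follows from $|D_2|+|U_2|\le1$. Otherwise, put $d=|D_2|$ and $\kappa=2d+U_2^2-1$. We have $\|\mb{U}\|^2+\|\mb{D}\|^2=1$ and $U_1D_1=-U_2D_2$. Since $\kappa\le2d-U_1^2$, we obtain $U_1^2\kappa\le d^2$. Multiplication by $U_2^2/U_1^2$ gives $U_2^2\kappa\le D_1^2$. Thus
\begin{align*}
(d+U_2^2)^2=d^2+U_2^2+U_2^2\kappa\le d^2+U_2^2+D_1^2=1-U_1^2.
\end{align*}

Second, for all real $t$,
\begin{align}\label{trig}
\bigl|\sqrt{1+3t^2}-2\bigr|\ge\frac{12}{13}\Bigl|\cos\frac{\pi t}2\Bigr|.
\end{align}
For $|t|\ge1$, the left side is at least $\frac32(|t|-1)$ by convexity, and the right side is at most $\frac{6\pi}{13}(|t|-1)$. For $|t|\le1$, we use $\sqrt{1+3t^2}\le(5+3t^2)/4$ to obtain
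\begin{align*}
2-\sqrt{1+3t^2}=\frac{3(1-t^2)}{2+\sqrt{1+3t^2}}\ge\frac{12}{13}\cdot\frac{1-t^2}{1+3t^2/13}.
\end{align*}
The product formula for the cosine and the inequality $\pi^2/8-1>3/13$ give
\begin{align*}
\cos\frac{\pi t}2=\prod_{n=1,3,5,\ldots}\Bigl(1-\frac{t^2}{n^2}\Bigr)\le(1-t^2)\,\tr{e}^{-(\pi^2/8-1)t^2}\le\frac{1-t^2}{1+3t^2/13},
\end{align*}
which proves \eqref{trig}.

\subsection{The Second Bit}

Write $\bX=\mb{U}+Q_0\mb{D}$, where $\mb{U}$ and $\mb{D}$ depend only on $Q_1,\ldots,Q_{m-1}$. Then $\E D_2=A$, and $\bv_k=\E[Q_k\mb{U}]$ for $k\ge1$. Let $T\triangleq\sum_{k\ge1}Q_kv_{k,1}$. By Bessel's inequality,
\begin{align*}
\sigma^2\triangleq\E T^2=\E[TU_1]\le\E X_1^2=\tfrac12,\qquad\sum_{k\ge1}v_{k,2}^2\le\E U_2^2.
\end{align*}
It follows from \eqref{Abound} and \eqref{chord} that
\begin{align*}
\lambda\le A^2-A+\E[D_2+U_2^2]+\sigma^2\le\mu^2-\mu+\E\sqrt{1-U_1^2}+\sigma^2.
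\end{align*}
We substitute $\sigma^2=\E[\sqrt3\,TU_1-\frac34T^2]+(1-\sqrt3/2)^2\sigma^2$. By the Cauchy--Schwarz inequality and \eqref{trig},
\begin{align*}
\sqrt{1-U_1^2}+\sqrt3\,TU_1-\frac34T^2
&\le\sqrt{1+3T^2}-\frac34T^2\\
&=\frac54-\frac14\bigl(\sqrt{1+3T^2}-2\bigr)^2\\
&\le\frac54-\frac{18}{169}(1+\cos\pi T).
\end{align*}
If $|v_{k,1}|\le1/2$ for all $k\ge1$, then $\E\cos\pi T=\prod_{k\ge1}\cos(\pi v_{k,1})\ge0$, and
\begin{align*}
\lambda\le\mu^2-\mu+\frac54-\frac{18}{169}+\frac12\Bigl(1-\frac{\sqrt3}2\Bigr)^2<\mu^2-\mu+1.152466.
\end{align*}
This contradicts \eqref{thr}. Hence some bit, which we number 1, has $|v_{1,1}|>1/2$. Inverting this bit and reflecting the first axis, as needed, gives \eqref{ABC}.

\section{Proof of Lemma~\ref{lem.four}}\label{app.four}

We use $\mb{e}_1,\mb{e}_2$ as coordinate axes. Let $\mb{R}\triangleq\E[\bX\mid Q_2,\ldots,Q_{m-1}]$ and $L\triangleq\E[Q_0X_1+Q_1X_2\mid Q_2,\ldots,Q_{m-1}]$. Bessel's inequality gives $\sum_{k\ge2}\|\bv_k\|^2\le\E\|\mb{R}\|^2$, and therefore
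\begin{align}\label{face}
\lambda\le\|\bv_0\|^2+\|\bv_1\|^2-\ip{\bv_0}{\mb{e}_1}-\ip{\bv_1}{\mb{e}_2}+\E\bigl[L+\|\mb{R}\|^2\bigr].
\end{align}
For $0\le u\le\pi/4$, define
\begin{align*}
\psi(u)\triangleq(2-\sqrt2)\sin^2u+(u-\pi/8)_+^3,\qquad\varphi(u)\triangleq\sqrt2\cos u+\psi(u).
\end{align*}
Fix $Q_2,\ldots,Q_{m-1}$. Four points remain, indexed by $Q_0$ and $Q_1$. Let $u_1,\ldots,u_4\in[0,\pi/4]$ be their angles to the nearest diagonal of the coordinate system. We will prove that, for any four unit vectors,
\begin{align}\label{point}
L+\|\mb{R}\|^2\le\frac14\sum_{i=1}^4\varphi(u_i).
\end{align}

\subsection{Reflection into the Quadrants}

Let $\xi_+$ and $\xi_-$ be the averages of $Q_0X_1$ over the two points with $Q_0=+1$ and $Q_0=-1$, respectively. The first coordinates contribute
\begin{align*}
\frac{\xi_++\xi_-}2+\frac{(\xi_+-\xi_-)^2}4
\end{align*}
to the left side of \eqref{point}. If $\xi_+$ is replaced by a number $\xi'\ge|\xi_+|$, this expression changes by
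\begin{align*}
\frac14(\xi'-\xi_+)(2-2\xi_-+\xi'+\xi_+)\ge0,
\end{align*}
since $\xi_-\le1$. The same holds with the two variables interchanged. Thus, replacing every $X_1$ by $Q_0|X_1|$ does not decrease the left side of \eqref{point}, and neither does replacing every $X_2$ by $Q_1|X_2|$. The angles $u_i$ are unchanged. We may therefore assume that there is one point in each closed quadrant and that $L=\frac14\sum_i\sqrt2\cos u_i$.

\subsection{Pairs of Opposite Points}

Consider the midpoint of the two points in a pair of opposite quadrants. Let $P_\tr{r}$ be its coordinate along the diagonal of these quadrants, and $P_\tr{t}$ its coordinate along the other diagonal. Define $P_\tr{r}'$ and $P_\tr{t}'$ likewise for the other pair. With $s=\sin(\pi/8)$ and $c=\cos(\pi/8)$, the Cauchy--Schwarz inequality gives
\begin{align}\label{split}
4\|\mb{R}\|^2=(P_\tr{r}+P_\tr{t}')^2+(P_\tr{t}+P_\tr{r}')^2\le\Bigl(\frac{P_\tr{r}^2}{s^2}+\frac{P_\tr{t}^2}{c^2}\Bigr)+\Bigl(\frac{P_\tr{r}'^2}{s^2}+\frac{P_\tr{t}'^2}{c^2}\Bigr).
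\end{align}
Let the angles of the first pair be $u=z+d$ and $u'=z-d$, with $d\ge0$. Then $|P_\tr{r}|=\sin z\sin d$ and $|P_\tr{t}|\le\sin z\cos d$. Using $1/(2c^2)=2-\sqrt2$ and $s^2c^2=1/8$, we obtain
\begin{align*}
\frac{P_\tr{r}^2}{s^2}+\frac{P_\tr{t}^2}{c^2}\le(2-\sqrt2)(\sin^2u+\sin^2u')+8\sin^2d\,(\sin^2z-s^2).
\end{align*}
The last term is nonpositive unless $w\triangleq z-\pi/8>0$. In that case, $\sin^2z-s^2=\sin w\sin(w+\pi/4)\le w(1+w)/\sqrt2$, and $d+w=u-\pi/8\le\pi/8$. Since $d^2w\le\frac4{27}(d+w)^3$ and $d^2w^2\le\frac1{16}(d+w)^4$, the last term is at most
\begin{align*}
4\sqrt2\Bigl(\frac4{27}+\frac\pi{128}\Bigr)(u-\pi/8)^3<(u-\pi/8)^3.
\end{align*}
The first parenthesis on the right of \eqref{split} is thus at most $\psi(u)+\psi(u')$. The same argument applies to the second, and \eqref{point} follows.

\subsection{Averaging over the Alphabet}

Extend $\varphi$ to an even function of period $\pi/2$, with Fourier series $\varphi_0+\sum_{n=4,8,\ldots}\varphi_n\cos nu$. Its mean is the constant $\varphi_0$ of the lemma. By \eqref{point}, the last term of \eqref{face} is at most the average of $\varphi$ over $M$ equally spaced angles. Whatever their offset, this average is at most $\varphi_0+\sum_{l\ge1}|\varphi_{lM}|$.

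When $16$ divides $n$, direct integration gives
\begin{align*}
\varphi_n=\frac8\pi\int_0^{\pi/4}\varphi(u)\cos nu\,du=\frac8\pi\Bigl[-\frac1{n^2-1}+\frac{2-\sqrt2}{n^2-4}+\frac{3\pi^2}{64n^2}\Bigr].
\end{align*}
The bracket multiplied by $n^2$ equals
\begin{align*}
1-\sqrt2+\frac{3\pi^2}{64}-\frac1{n^2-1}+\frac{4(2-\sqrt2)}{n^2-4},
\end{align*}
which lies between $0$ and $0.058$ for $n\ge16$. Hence $\sum_{l\ge1}|\varphi_{lM}|\le\frac8\pi\cdot\frac{\pi^2}6\cdot0.058/M^2<1/(4M^2)$, and the lemma follows.

\section{Proof of the Upper Bounds in Theorem~\ref{th.main}}\label{app.main}

The right side of \eqref{thr} is less than $0.926$ for $M=8$ and less than $0.92228$ for $M\ge16$. A labeling that violates \eqref{thr} thus satisfies the claimed upper bounds, and we may assume \eqref{ABC}.

We will use the following observation. If bit 1 is a semicircle bit, then so is bit 0, by Lemma~\ref{lem.len} and $\|\bv_0\|\ge\|\bv_1\|$. The two semicircles share exactly $M/4$ points. They therefore divide the alphabet into four quarters of consecutive points, and $\|\bv_0\|^2+\|\bv_1\|^2=2\mu^2$.

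\subsection{Proof for $M=8$}

Since $\|\bv_1\|>1/2>\mu_8\cos(\pi/4)$, bit 1 is a semicircle bit. The remaining bit separates the two points of each quarter. Thus $\bv_2$ is the average of four vectors of length $\sin(\pi/8)$, two along each of two perpendicular lines. It follows that $\lambda\le2\mu_8^2+\frac12\sin^2(\pi/8)=(6+\sqrt2)/8$.

\subsection{Proof for $M\ge32$}

The estimates up to \eqref{final} hold for all $M\ge16$. Put $\nu\triangleq\mu-1/2$, $p\triangleq\mu-A$, and $q\triangleq\mu-B$. Then $\nu>0.136$ and $p,q\in[0,\nu]$.

Take $\mb{e}_1=[-\sin\theta,\cos\theta]$ and $\mb{e}_2=[\cos\theta,\sin\theta]$ in the coordinates of \eqref{ABC}. For the best $\theta$,
\begin{align*}
\ip{\bv_0}{\mb{e}_1}+\ip{\bv_1}{\mb{e}_2}=H\triangleq\sqrt{(A+B)^2+C^2}.
\end{align*}
Since $A+B\le H\le\|\bv_0\|+\|\bv_1\|\le2\mu$, we have
\begin{align*}
H-A-B=\frac{C^2}{H+A+B}\ge\frac{C^2}{4\mu}\ge0.39\,C^2.
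\end{align*}
Lemma~\ref{lem.four} now gives
\begin{align}\label{withg}
\lambda\le2\mu^2-2\mu+\varphi_0+\frac1{4M^2}-g,
\end{align}
where $g\triangleq p(2\nu-p)+q(2\nu-q)-0.61\,C^2$.

By Lemma~\ref{lem.len}, $(A+C)^2+B^2\le2\mu^2$. This has two consequences. First, $A+B+C\le2\mu$, that is, $C\le p+q$. Second, by \eqref{ABC},
\begin{align*}
C+\sqrt{C^2+1/4}\le A+C\le\sqrt{2\mu_{16}^2-1/4}<0.756,
\end{align*}
which forces $C<0.213$. Hence $g\ge\nu(p+q)-0.13(p+q)\ge0$, and
\begin{align}\label{final}
\lambda\le2\mu^2-2\mu+\varphi_0+\frac1{4M^2}.
\end{align}
The right side decreases with $M$. For $M=32$, it is less than $-0.462108+1.387242+0.000245<0.9254$.

\subsection{Proof for $M=16$}

Suppose first that bit 1 is not a semicircle bit. By Lemma~\ref{lem.len}, $r\triangleq p+q\ge\mu(1-\cos(\pi/8))>0.048$. Here $\nu=0.140728\ldots$, and we distinguish two ranges.
\begin{itemize}
\item If $r\le\nu$, then $p^2+q^2\le r^2$, so $g\ge2\nu r-1.61r^2$. This concave function exceeds $0.007$ at $r=0.048$ and at $r=\nu$.
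\item If $\nu\le r\le2\nu$, then $p^2+q^2\le\nu^2+(r-\nu)^2$, so
\begin{align*}
g\ge2\nu^2-(2\nu-r)^2-0.61\min\{r,0.213\}^2.
\end{align*}
This function is concave on $[\nu,0.213]$, exceeds $0.007$ at both ends of that interval, and increases on $[0.213,2\nu]$.
\end{itemize}
Thus $g>0.007$, and \eqref{withg} gives $\lambda<0.9279-0.007$, which is below \eqref{l16}.

Suppose now that bit 1 is a semicircle bit. The points of each quarter lie at angles $\pm\pi/16$ and $\pm3\pi/16$ from its center. Each of the bits 2 and 3 splits these four points into two pairs, and the two bits use different splits. There are three splits. Up to sign, the averages of $Q_k\bX$ over the quarter that they produce are two vectors along the tangent at the center, of lengths
\begin{align*}
w_1=\sin\frac\pi8\cos\frac\pi{16},\qquad w_2=\cos\frac\pi8\sin\frac\pi{16},
\end{align*}
and one vector along the radius, of length $w_3=\sin(\pi/8)\sin(\pi/16)$. We have $w_1>w_2>w_3$ and $w_1^2+w_2^2<(w_1+w_3)^2$.

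Number the quarters $0,\ldots,3$ around the circle, and let $\mb{z}_j\in\mathbb{R}^4$ be the concatenation of the averages for bits 2 and 3 in quarter $j$. Then $[\bv_2,\bv_3]=\frac14\sum_j\mb{z}_j$, and by convexity,
\begin{align}\label{zz}
\|\bv_2\|^2+\|\bv_3\|^2\le\frac18\|\mb{z}_0+\mb{z}_1\|^2+\frac18\|\mb{z}_2+\mb{z}_3\|^2.
\end{align}
In two adjacent quarters, the tangent of one is parallel to the radius of the other. In the expansion of $\|\mb{z}_0+\mb{z}_1\|^2$, a bit therefore has a nonzero cross term only if exactly one of its two splits is radial, and this term is at most $2w_1w_3$. We charge it to the quarter with the radial split.

A quarter without a radial split accounts for $w_1^2+w_2^2$. A quarter with a radial split has only one, and accounts for at most $w_1^2+w_3^2+2w_1w_3$. Hence $\|\mb{z}_0+\mb{z}_1\|^2\le2(w_1+w_3)^2$, and the same bound holds for quarters 2 and 3. By \eqref{zz},
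\begin{align*}
\lambda\le2\mu_{16}^2+\frac12(w_1+w_3)^2,
\end{align*}
which is the value in \eqref{l16}.

\end{document}
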